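\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ru}{\mathcal{R}_u}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

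\title[Locally divergent orbits]{Closures of locally divergent orbits of maximal tori: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semisimple group $\G$ over a number field $K$ and a locally divergent orbit of a maximal split torus on an $\cS$-arithmetic quotient of $\G(K_\cS)$. G.~Tomanov proved that, when $\#\cS>2$ and $K$ is not a CM-field, the closure of the orbit lies between closed orbits of two reductive subgroups with the same semisimple $K$-rank. His proof depends on the theorems of Ratner and of Shah and Weiss. We give a short proof which uses no rigidity theorem. Its tools are Dirichlet's unit theorem, approximation in the additive group, the structure theory of reductive groups and one integration by parts. We also give a brief proof of his description of the closure for $\#\cS=2$.
\end{abstract}

\maketitle

\section{Introduction}

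Let $K$ be a number field and let $\cS$ be a finite set of its places which includes every archimedean place. Write $\OO$ for the ring of $\cS$-integers and $K_\cS=\prod_{v\in\cS}K_v$. Given a connected semisimple $K$-group $\G$, put $G=\G(K_\cS)$ and regard $\G(K)$ as a subgroup of $G$ through the diagonal map. The larger subgroup formed by all $(x_v)\in G$ with every $x_v\in\G(K)$ is denoted by $\G(K)^\cS$. Let $\Gamma\subset G$ be commensurable with $\G(\OO)$ and let $\pi:G\to G/\Gamma$ be the projection.

Choose a maximal $K$-split torus $\T\subset\G$ and maximal $K_v$-split tori $\T_v\supset\T$, and put $T=\prod_{v\in\cS}\T_v(K_v)$. One says that $T\pi(g)$ is \emph{locally divergent} when each of the maps $\T_v(K_v)\to G/\Gamma$, $t\mapsto t\pi(g)$, is proper. The closure $\overline{T\pi(g)}$ is \emph{homogeneous} when it is an orbit of a closed subgroup of $G$.

After the work of Margulis and of Tomanov and Weiss \cite{TW} on divergent orbits, the locally divergent orbits were identified in 2007.

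\begin{thm}[{\cite[Theorem 1.4 and Corollary 1.5]{T1}}]\label{ldo}
\leavevmode
\begin{enumerate}
\item[(a)] $T\pi(g)$ is locally divergent exactly when $\T_v=\T$ for all $v\in\cS$ and $g\in\mathcal N_G(T)\G(K)^\cS$.
\item[(b)] Such an orbit is closed exactly when $g\in\mathcal N_G(T)\G(K)$.
\end{enumerate}
\end{thm}

This theorem gives no description of the closure of a non-closed orbit. Taking it as a starting point, as we shall do, Tomanov studied the closures for $\mathbf{SL}_2$ in \cite{T2} and for all $\G$ in \cite{T3}. Our purpose is to give simpler proofs of the following three theorems of \cite{T3}. In all of them $T\pi(g)$ is locally divergent.

\begin{thm}\label{two}
Assume that $\#\cS=2$.
\begin{enumerate}
\item There are a finite set $\mathcal P$ of parabolic subgroups of $\G\times\G$ and locally divergent orbits $\mathrm{Orb}(\bQ)$, $\bQ\in\mathcal P$, such that $\mathrm{Orb}(\G\times\G)=T\pi(g)$ and
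$$\overline{\mathrm{Orb}(\bQ)}=\bigcup_{\bQ'\in\mathcal P,\ \bQ'\subset\bQ}\mathrm{Orb}(\bQ').$$
\item The orbit $T\pi(g)$ is open in its closure.
\item The closure is homogeneous if and only if the orbit is closed, that is, if and only if $g\in\mathcal N_G(T)\G(K)$.
\end{enumerate}
\end{thm}

The main theorem concerns three or more places. A CM-field is a totally imaginary quadratic extension of a totally real field. For a reductive $K$-group, $\mathrm{s.s.rank}_K$ means the $K$-rank of the derived group, which is the dimension of the span of the $K$-roots.

\begin{thm}\label{main}
Assume that $\#\cS>2$ and that $K$ is not a CM-field. Then there are $h\in\mathcal N_G(T)\G(K)$, connected reductive $K$-subgroups $\bH_2\subset\bH_1$ of $\G$ and a subgroup $H_2$ of finite index in $\bH_2(K_\cS)$ such that
$$\rank_K\bH_1=\rank_K\bH_2=\rank_K\G,\qquad \mathrm{s.s.rank}_K\bH_1=\mathrm{s.s.rank}_K\bH_2$$
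and, with $H_1=\bH_1(K_\cS)$,
\begin{equation}\label{squeeze}
hH_2\pi(e)\subset\overline{T\pi(g)}\subset hH_1\pi(e).
\end{equation}
The two outer orbits are closed. They are $T$-invariant, since $h^{-1}Th\subset H_2$.
\end{thm}

The statement in \cite{T3} allows different elements $h_1,h_2$ on the two sides of (\ref{squeeze}). Its arXiv text prints $\bH_1\subset\bH_2$; this is a misprint, as the proof there also constructs $\bH_2$ inside $\bH_1$.

\begin{thm}\label{sln}
If, in addition, $\G=\mathbf{SL}_n$, then $\overline{T\pi(g)}$ is homogeneous.
\end{thm}

The proof of Theorem \ref{main} in \cite{T3} first produces an orbit of an abelian unipotent group in $\overline{T\pi(g)}$. This takes a long series of reductions, Weyl's equidistribution theorem, and a separate induction when the units accumulate on circles or spirals. The unipotent orbit is then enlarged by means of the theorem of Shah and Weiss on epimorphic subgroups \cite{SW} and an $\cS$-adic arithmetic form of Ratner's theorem \cite{Ra}. The general scheme, from a closed torus orbit through unipotent orbits to a reductive one, is familiar from the isolation theorems of \cite{CS} and \cite{LW}.

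We keep this scheme and simplify it in three ways.
\begin{enumerate}
\item[(i)] We work with closed invariant sets in which $\G(K)$ is dense. On such a set, a unipotent $K$-group has the same effect at one place as at all places. Since different places commute, invariance under non-commuting groups can be acquired one group at a time. This observation and a computation on the projective line replace the reduction to abelian groups and both rigidity theorems (\S\ref{rational}).
\item[(ii)] The special point from which the unipotent orbits arise is obtained by repeating a single operation, which merges two tori (Lemma \ref{merge}).
\item[(iii)] One oscillatory integral treats all possible closures of the group of units at once (Proposition \ref{dense}).
\end{enumerate}

Several ideas come from \cite{T3} and are proved again here. They are the contraction by units (Lemma 6.3 there), the perturbation of a cocharacter in our Lemma \ref{flag} (cf.\ Proposition 6.5), the removal of root factors (cf.\ Corollary 6.8), the choice of $\bH_1$, and the use of the Jacobson--Morozov theorem to exclude a unipotent radical. Our \S\ref{sectwo} is a condensed form of the method of \cite[\S\S4--5]{T3}, and it is not needed for Theorems \ref{main} and \ref{sln}. The application to decomposable forms is derived from Theorem \ref{sln} in \cite[\S7]{T3}, and we do not repeat it.

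\section{Preliminaries: conventions and standard facts}

\subsection{Numbers}\label{numbers}
By Dirichlet's theorem, $\OO^*$ is finitely generated and $\xi\mapsto(\log|\xi|_v)_{v}$ maps it, with finite kernel, onto a lattice in the hyperplane $\sum_v a_v=0$ of $\R^\cS$. The field $K$ is dense in $K_\cS$. If $\Delta$ is a subgroup of finite index in $\OO$, then $K_\cS/\Delta$ is compact and $K_v+\Delta$ is dense in $K_\cS$ for each $v\in\cS$ (strong approximation).

\subsection{Groups}\label{groups}
Algebraic $K$-groups are written in boldface and their groups of $K_\cS$-points in italics. The inclusion of the factor $\bM(K_v)$ in $M$ is denoted by $\iota_v$, and is omitted from the notation for subgroups. We put $\bM^a=a^{-1}\bM a$.

Since we shall pass to Levi subgroups, \emph{from now on $\G$ is only assumed connected and reductive}. In accordance with Theorem \ref{ldo}, we assume that $\T$ is a maximal split torus over $K$ and over each $K_v$, $v\in\cS$. Its normalizer is denoted by $\bN$. We also assume that $\Gamma\subset\G(K)$. This is harmless for Theorems \ref{two}(1) and \ref{main}, because $G/(\Gamma\cap\G(\OO))\to G/\Gamma$ is a finite covering. The other assertions will be deduced from these two for arbitrary $\Gamma$.

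For $x\in G$ put
$$[x]=\overline{Tx\Gamma}\subset G.$$
Then $y\in[x]$ implies $[y]\subset[x]$, and $[nx]=n[x]$ for $n\in N$.

We use the following fact without further comment: if $\varphi:\bM\to\G$ is a $K$-homomorphism and $q\in\G(K)$, then $\varphi$ maps a subgroup of finite index of $\bM(\OO)$ into $q\Gamma q^{-1}$. The next lemma is also classical.

\begin{lem}\label{closed}
If $\bM$ is a reductive $K$-subgroup of $\G$, then the map $M/(M\cap\Gamma)\to G/\Gamma$ is proper. In particular, $M'\pi(e)$ is closed for every open subgroup $M'$ of $M$.
\end{lem}

{\bf Proof.} The group $\bM$ is the stabilizer of a $K$-rational vector $z$ in a $K$-representation of $\G$ \cite[7.7]{B2}. The set $\Gamma z$ has bounded denominators, so its bounded subsets are finite. Suppose that $m_k\gamma_k$ is bounded, where $m_k\in M$ and $\gamma_k\in\Gamma$. Then $\gamma_k^{-1}z$ is bounded, so the $\gamma_k$ lie in finitely many cosets $(M\cap\Gamma)\gamma$. Hence $m_k$ is bounded modulo $M\cap\Gamma$. Finally, the $M'$-orbits in $M/(M\cap\Gamma)$ are all open, and therefore closed. \qed

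\subsection{Roots and parabolic subgroups}
Let $\Phi$ be the set of roots of $\T$ in $\G$, with root spaces $\fg_\alpha$. A cocharacter $\lambda$ of $\T$ defines a parabolic $K$-subgroup $\bP_\lambda=\bZ_\lambda\ltimes\U_\lambda$. Here $\bZ_\lambda$ is the centralizer of $\lambda$, and $\Lie\U_\lambda$ is the sum of the $\fg_\alpha$ with $\langle\alpha,\lambda\rangle>0$. We have $\bP_\lambda\cap\bP_{-\lambda}=\bZ_\lambda$ and $\bP_\lambda\cap\U_{-\lambda}=\{e\}$. We call $\lambda$ \emph{regular} if no root vanishes on it.

A \emph{root line} with root $\alpha\in\Phi$ is a $K$-subgroup $\V=\{\exp(s\nu)\}$, where $0\ne\nu\in\fg_\alpha(K)$. It is isomorphic to the additive group and normalized by $\T$.

The facts (P1)--(P3) below can be found in \cite[\S\S20--21]{B1}.
\begin{enumerate}
\item[(P1)] The parabolic $K$-subgroups containing $\T$ are the $\bP_\lambda$. The minimal ones correspond to regular $\lambda$ and are permuted transitively by $\bN(K)$. The maximal $K$-split tori of $\G$ are conjugate under $\G(K)$. Those of a minimal parabolic $K$-subgroup $\bQ$ are conjugate under $\Ru(\bQ)(K)$.
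\item[(P2)] As a $K$-variety, $\U_\lambda$ is the product, in any order, of the groups $\U_{(\alpha)}=\exp(\fg_\alpha\oplus\fg_{2\alpha})$ with $\alpha$ indivisible and $\langle\alpha,\lambda\rangle>0$. Moreover, $[\fg_\alpha,\fg_{2\alpha}]=0$.
\item[(P3)] (Bruhat.) For regular $\lambda$, each element of $\G(K)$ has the form $anb$ with $n\in\bN(K)$, $a,b\in\U_\lambda(K)$ and $n^{-1}an\in\U_{-\lambda}$. Also, $\G(K)=\U_{-\lambda}(K)\bN(K)\U_\lambda(K)$.
\item[(P4)] For every root line $\V$ there is a $K$-homomorphism $\mathbf{SL}_2\to\G$ which maps the upper unipotent subgroup onto $\V$, the lower one onto a root line, and the diagonal subgroup into $\T$.
\end{enumerate}
Fact (P4) is the graded form of the Jacobson--Morozov theorem (cf.\ \cite[Ch.~VIII, \S11]{Bou}). It places $\nu$ in a $K$-rational $\mathfrak{sl}_2$-triple belonging to $\fg_\alpha\times\fg_0\times\fg_{-\alpha}$. The image of the diagonal subgroup is then $K$-split and commutes with $\T$, so it lies in $\T$.

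\section{On the units of $\OO$}

In this section $E$ is any subgroup of finite index in $\OO^*$.

\begin{lem}\label{units}
Let $I,J\subset\cS$ be disjoint and non-empty. There are $\xi_k\in E$ such that $|\xi_k|_v\to\infty$ for $v\in I$, $|\xi_k|_v\to0$ for $v\in J$, and $\xi_k\to1$ in $K_v$ for the remaining $v\in\cS$.
\end{lem}

{\bf Proof.} Dirichlet's theorem gives $\eta_k\in E$ with the first two properties which stay in a compact subset of $K_v^*$ at the remaining places. We may assume that they converge there. Take $\xi_k=\eta_{m(k)}/\eta_k$, with $m(k)$ growing fast enough. \qed

\medskip

The next proposition is the only place where CM-fields play a role. Its analogue for $\xi$ in place of $(\xi,\xi^2)$ is related to Berend's theorem \cite{Be}, and the rank argument in its proof goes back to Remak \cite{Re}.

\begin{prop}\label{dense}
Assume that $\#\cS>2$ and that $K$ is not a CM-field. Let $w$ be an archimedean place and let $\Delta$ have finite index in $\OO^2$. Then $\{\iota_w(\xi,\xi^2):\xi\in E\}+\Delta$ is dense in $K_\cS^2$.
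\end{prop}

{\bf Proof.} Let $\Lambda$ be the closure of $E$ in $K_w^*$. Since $E$ has rank at least $2$, the group $\Lambda$ is not discrete. So it contains $\{e^{c\tau}:\tau\in\R\}$ for some $c\in K_w^*$.

If $K_w=\C$, we can take $c\notin\R$. Otherwise the identity component of $\Lambda$ is $\R_{>0}$, and $\Lambda/\R_{>0}$ is a finite subgroup of the circle. Then a subgroup of finite index in $\OO^*$ lies in the proper subfield $F=K\cap\R$. The rings of integers of $F$ and $K$ thus have unit groups of equal rank, so $F$ and $K$ have the same number $d$ of archimedean places. Now $2d\le2[F:\Q]\le[K:\Q]\le2d$, and equality throughout means that $K$ is a CM-field.

Let $|\cdot|$ be the usual absolute value on $K_w$. Choose $s_k\in E$ with $|s_k|\to\infty$ such that $s_k/|s_k|$ has a limit $\zeta$. Let $m_k$ be the image in $K_\cS^2/\Delta$ of Lebesgue measure on $[0,1]$ under
$$\tau\mapsto\iota_w(s_ke^{c\tau},\,s_k^2e^{2c\tau}).$$
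These measures are supported on the closure of our set. So it suffices to show that they tend to Haar measure, that is, that $\int\chi\,dm_k\to0$ for each character $\chi\neq1$ of $K_\cS^2/\Delta$.

By strong approximation, $\chi(\iota_w(z_1,z_2))=\exp(i\operatorname{Re}(b_1z_1+b_2z_2))$ with $(b_1,b_2)\in K_w^2$ non-zero. Let $j$ be the largest index with $b_j\ne0$. Then
$$\int\chi\,dm_k=\int_0^1\exp\big(i|s_k|^jf_k(\tau)\big)\,d\tau,$$
where the real functions $f_k$ converge in $C^2[0,1]$ to $f(\tau)=\operatorname{Re}(b_j\zeta^je^{jc\tau})$. By the choice of $c$, the analytic function $f$ is not constant, so $f'$ has finitely many zeros in $[0,1]$. Remove neighbourhoods of them of total length $\varepsilon$. On the remaining intervals, integration by parts bounds the integral by $O_\varepsilon(|s_k|^{-j})$ for large $k$. Since $\varepsilon$ is arbitrary, the integral tends to $0$. \qed

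\section{Rational accumulation points}

\subsection{Contraction}

\begin{lem}\label{contract}
Let $I,J\subset\cS$ be disjoint and non-empty, $\lambda$ a cocharacter of $\T$ and $q\in\G(K)$. Let $y\in G$ satisfy $y_v\in\bZ_\lambda(K_v)q$ for $v\in I\cup J$. Let $u\in G$ satisfy $u_v\in\U_{-\lambda}$ for $v\in I$, $u_v\in\U_\lambda$ for $v\in J$, and $u_v=e$ otherwise. Then $y\in[uy]$.
\end{lem}

{\bf Proof.} Take $\xi_k$ as in Lemma \ref{units} with $t_k=\lambda(\xi_k)\in q\Gamma q^{-1}$. The element $t_kuy(q^{-1}t_k^{-1}q)$ belongs to $[uy]$. For $v\in I\cup J$ its $v$-component is $(t_ku_vt_k^{-1})y_v$, which tends to $y_v$. At the other places $t_k\to e$, so the limit is again $y_v$. \qed

\subsection{Merging tori}
A point $x\in\G(K)^\cS$ determines maximal $K$-split tori $\T^{x_v}$, $v\in\cS$, which we call the \emph{tori of $x$}. Conversely, they determine $x$ up to left multiplication by $\bN(K)^\cS$. Put
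$$\bA(x)=\Big(\bigcap_{v\in\cS}\T^{x_v}\Big)^\circ .$$
Our aim is to make all the tori but one coincide, without leaving $[x]$ and without enlarging $\bA(x)$. The first lemma lets us replace a torus by a parabolic subgroup in such an intersection.

\begin{lem}\label{flag}
Let $\bD$ be a $K$-split torus and $\T'$ a maximal $K$-split torus in $\G$. Then $(\bD\cap\bQ)^\circ\subset\T'$ for some minimal parabolic $K$-subgroup $\bQ\supset\T'$.
\end{lem}

{\bf Proof.} Choose $\bQ\supset\T'$ so that $\bE=(\bD\cap\bQ)^\circ$ has the least possible dimension. After a conjugation we may assume that $\bE\subset\T\subset\bQ$. By (P1), $\bQ=\bP_\lambda$ and $\T'=\T^u$ with $u\in\U_\lambda(K)$. It suffices to show that $u$ centralizes $\bE$.

Suppose not. Then $u\notin\bZ_\mu$ for some cocharacter $\mu$ of $\bE$. Changing the sign of $\mu$ if necessary, we have $u\notin\bP_\mu$. For large $k$ the cocharacter $\lambda'=\lambda+k\mu$ is regular, and
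$$\bP_{\lambda'}\subset\bP_\mu,\qquad\bP_{\lambda'}\cap\bZ_\mu\subset\bQ.$$
By (P2), $u=ab$ with $a\in\U_{\lambda'}(K)$ and $b\in\U_{-\mu}(K)$, and $b\ne e$ since $u\notin\bP_\mu$. The minimal parabolic subgroup $\bQ'=\bP_{\lambda'}^u=\bP_{\lambda'}^b$ contains $\T'$.

Let $d\in\bD\cap\bQ'$. Then $d\in\bZ_\mu$ and $bdb^{-1}\in\bP_{\lambda'}$, whence
$$bdb^{-1}d^{-1}\in\U_{-\mu}\cap\bP_\mu=\{e\}.$$
So $d$ commutes with $b$, and $d\in\bP_{\lambda'}\cap\bZ_\mu\subset\bQ$. Thus $(\bD\cap\bQ')^\circ$ is a subtorus of $\bE$ which centralizes $b$. It is a proper subtorus because $b\notin\bZ_\mu$. This contradicts the choice of $\bQ$. \qed

\begin{lem}\label{merge}
Let $x\in\G(K)^\cS$ and let $I,J\subset\cS$ be disjoint and non-empty, with $I\cup J\ne\cS$. Suppose that $\T^{x_v}=\T'$ for all $v\in I$ and $\T^{x_v}=\T''$ for all $v\in J$. Then there is $y\in[x]\cap\G(K)^\cS$ such that
\begin{enumerate}
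\item[(a)] $y_v=x_v$ for $v\notin I\cup J$;
\item[(b)] the tori $\T^{y_v}$, $v\in I\cup J$, coincide and lie in a minimal parabolic $K$-subgroup containing $\T''$;
\item[(c)] $\bA(y)\subset\bA(x)$.
\end{enumerate}
\end{lem}

{\bf Proof.} Let $\bD=(\bigcap_{v\notin I\cup J}\T^{x_v})^\circ$. Apply Lemma \ref{flag} to $\bD$ and $\T'$ to obtain $\bQ'\supset\T'$, and then to $(\bD\cap\bQ')^\circ$ and $\T''$ to obtain $\bQ''\supset\T''$. This gives
\begin{equation}\label{small}
(\bD\cap\bQ'\cap\bQ'')^\circ\subset\bA(x).
\end{equation}
The assertion is unaffected if $x$ is multiplied on the left by an element of $\bN(K)^\cS$. So, fixing a regular $\lambda$, we may assume by (P1) that $x_v=x'$ on $I$ and $x_v=x''$ on $J$, where $\bQ'=\bP_\lambda^{x'}$ and $\bQ''=\bP_\lambda^{x''}$.

Write $x'x''^{-1}=anb$ as in (P3) and put $q=bx''$. Then $\bQ'=\bP_\lambda^{nq}$ and $\bQ''=\bP_\lambda^q$, so $\T^q\subset\bQ'\cap\bQ''$. After one more left multiplication, by $n^{-1}$ at the places of $I$, we have
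$$x_v=(n^{-1}an)q\quad(v\in I),\qquad x_v=b^{-1}q\quad(v\in J).$$
Put $y_v=q$ on $I\cup J$ and $y_v=x_v$ elsewhere. Lemma \ref{contract} gives $y\in[x]$. Properties (a) and (b) are clear, and (c) follows from (\ref{small}). \qed

\begin{prop}\label{special}
Let $\#\cS>2$, $w\in\cS$ and $x\in\G(K)^\cS$, and suppose that $\bA(x)$ is central in $\G$. Then there are $n\in\bN(K)^\cS$, $q\in\G(K)$, a regular $\lambda$ and $u\in\U_\lambda(K)$ such that $\iota_w(u)q\in[nx]$ and the connected centralizer of $u$ in $\T$ is central in $\G$.
\end{prop}

{\bf Proof.} Fix $w'\ne w$. Adding one place at a time by Lemma \ref{merge}, make the tori at all places other than $w'$ coincide. Then apply the lemma once more, with $I=\{w'\}$ and $J=\cS\setminus\{w,w'\}$.

We obtain $y\in[x]\cap\G(K)^\cS$ with $\bA(y)$ central, whose tori at all places other than $w$ are equal, say to $\T^q$. The torus at $w$ is the torus $\T''$ of the last step, so it lies with $\T^q$ in a minimal parabolic subgroup $\bP_\lambda^q$. By (P1) it equals $\T^{uq}$ for some $u\in\U_\lambda(K)$. Hence $ny=\iota_w(u)q$ for some $n\in\bN(K)^\cS$. The connected centralizer of $u$ in $\T$ is contained in $(\T\cap\T^u)^\circ=q\bA(y)q^{-1}$. \qed

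\section{Orbit closures for $\#\cS=2$}\label{sectwo}

Here $\cS=\{v_1,v_2\}$ and $x=(x_1,x_2)\in\G(K)^\cS$. Let $\mathcal P(x)$ be the finite set of products $\bQ=\bQ_1\times\bQ_2$ of opposite parabolic $K$-subgroups with $\bQ_i\supset\T^{x_i}$. The torus $\T^{x_i}$ lies in a unique Levi $K$-subgroup of $\bQ_i$, and $\Ru(\bQ_i)(K)$ permutes the Levi $K$-subgroups simply transitively \cite[\S20]{B1}. So there is a unique $u_i\in\Ru(\bQ_i)(K)$ with $\T^{x_iu_i}\subset\bQ_1\cap\bQ_2$. We put
$$x_\bQ=(x_1u_1,x_2u_2).$$
Left multiplication of $x$ by $\bN(K)^\cS$ changes neither $\mathcal P(x)$ nor the $u_i$.

\begin{prop}\label{strata}
For $\bQ\in\mathcal P(x)$, the closure of $T\pi(x_\bQ)$ is the union of the orbits $T\pi(x_{\bQ'})$ with $\bQ'\in\mathcal P(x)$ and $\bQ'\subset\bQ$.
\end{prop}

{\bf Proof.} \emph{Step 1: $x_\bQ\in[x]$.} Put $q=x_2u_2$. Then $\bQ=\bP_{-\lambda}^q\times\bP_\lambda^q$ for some $\lambda$, and the two tori of $x_\bQ$ are conjugate under $\bZ_\lambda^q(K)$. After a left multiplication by $\bN(K)^\cS$ we therefore have
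\begin{equation}\label{normal}
x_\bQ=(zq,q),\qquad x=(u^-zq,u^+q),
\end{equation}
with $z\in\bZ_\lambda(K)$ and $u^\pm\in\U_{\pm\lambda}(K)$. Now apply Lemma \ref{contract}.

\emph{Step 2: there are no other limits.} Suppose that $(s_k,t_k)\pi(x)$ converges, where $(s_k,t_k)\in T$. Define proper homomorphisms $\ell_i:\T(K_{v_i})\to X_*(\T)\otimes\R$ by $\langle\chi,\ell_i(t)\rangle=\log|\chi(t)|_{v_i}$. Put $a_k=\ell_1(s_k)$ and $b_k=-\ell_2(t_k)$, and order the roots by means of a regular $\lambda_0$.

Passing to a subsequence and translating by $\bN(K)^\cS$, we may assume that all $a_k$ and $b_k$ are dominant. We may also assume that each simple root is either bounded or tends to $\infty$ along $b_k$. Let $\lambda$ be a cocharacter which vanishes on the simple roots of the first kind and is positive on the others. Let $\T_\lambda$ be the largest subtorus of $\T$ central in $\bZ_\lambda$. Then $b_k$ stays at bounded distance from $X_*(\T_\lambda)\otimes\R$.

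By (P3), $x=(u^-nq,u^+q)$ with $u^\pm\in\U_{\pm\lambda_0}(K)$, $n\in\bN(K)$ and $q\in\G(K)$. The sequences $s_ku^-s_k^{-1}$ and $t_ku^+t_k^{-1}$ are bounded, hence so is $(n^{-1}s_kn,t_k)\pi(q)$. By Lemma \ref{closed}, $(n^{-1}s_kn,t_k)$ is bounded modulo $\T(\OO)$. Since $\ell_1+\ell_2$ vanishes on $\T(\OO)$, the sequence $a_k-n(b_k)$ is bounded.

For a positive root $\alpha$, the numbers $\langle\alpha,n(b_k)\rangle$ are therefore bounded below, which forces $\langle\alpha,n(\lambda)\rangle\ge0$. So $n(\lambda)$ and $\lambda$ are both dominant, hence equal, and $n\in\bZ_\lambda$. In particular $n$ centralizes $\T_\lambda$, and $a_k-b_k$ is bounded.

By Dirichlet's theorem, $(s_k,t_k)=c_kd_k$ with $c_k$ bounded in $T$ and $d_k\in\T_\lambda(K)\cap q\Gamma q^{-1}$. Let $z_1$ and $z_2$ be the $\bZ_\lambda$-components of $u^-n\in\bP_{-\lambda}$ and $u^+\in\bP_\lambda$. Then
$$d_k\pi(x)=\pi(d_ku^-nd_k^{-1}q,\ d_ku^+d_k^{-1}q)\longrightarrow\pi(z_1q,z_2q)=\pi(x_{\bQ'}),$$
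where $\bQ'=\bP_{-\lambda}^q\times\bP_\lambda^q\in\mathcal P(x)$. So the original limit lies in $T\pi(x_{\bQ'})$. With Step 1, this settles the case $\bQ=\G\times\G$.

\emph{Step 3: general $\bQ$.} Use (\ref{normal}), and apply the case just proved to the group $\bZ_\lambda$, its arithmetic subgroup $\bZ_\lambda(K)\cap q\Gamma q^{-1}$ and the point $(z,e)$. By Lemma \ref{closed}, this computes the closure of $T\pi(x_\bQ)$. Its orbits are indexed by the pairs of opposite parabolic $K$-subgroups of $\bQ_1\cap\bQ_2$ containing the respective tori of $x_\bQ$. Multiplication by $\Ru(\bQ)$ identifies these pairs with the $\bQ'\in\mathcal P(x)$ contained in $\bQ$. By the uniqueness of the $u_i$, the corresponding points are the $x_{\bQ'}$. \qed

\medskip

{\bf Proof of Theorem \ref{two}.} By Theorem \ref{ldo}, $g=nx$ with $n\in N$ and $x\in\G(K)^\cS$, and the orbits $\mathrm{Orb}(\bQ)=T\pi(nx_\bQ)$ are locally divergent. So (1) follows from Proposition \ref{strata}. By Baire's theorem, one of these finitely many $\sigma$-compact orbits is open in $\overline{T\pi(g)}$. It meets the dense orbit $T\pi(g)$, which proves (2).

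For (3), in view of Theorem \ref{ldo}(b), we need only show that $T\pi(g)$ is closed if $\overline{T\pi(g)}=L\pi(g)$ for a closed subgroup $L$. Since $\Gamma$ is countable, countably many cosets of $L$ cover $T$. By (2), countably many cosets of $T$ cover a neighbourhood of $e$ in $L$. By Baire's theorem, $L\cap T$ is open in both $T$ and $L$. Hence $T\cap lTl^{-1}$ is open in $T$ for $l\in L$, and $l$ normalizes $T$ by Zariski density. All $T$-orbits in $L\pi(g)$ are thus translates of $T\pi(g)$. One of them is closed, because (P3) and Lemma \ref{contract} show that $[x]$ meets $N\G(K)$. \qed

\section{Proofs of Theorems \ref{main} and \ref{sln}}

In this section $\#\cS>2$, the field $K$ is not a CM-field, and $w$ is an archimedean place.

\subsection{Root lines in the orbit closure}

\begin{prop}\label{lines}
Let $x\in\G(K)^\cS$ with $\bA(x)$ central in $\G$. Then there are $n\in\bN(K)^\cS$, $q\in\G(K)$ and root lines $\V_1,\dots,\V_s$, whose roots span $\Q\Phi$, such that
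$$\V_1(K_w)\cdots\V_s(K_w)\,[q]\subset[nx].$$
\end{prop}

{\bf Proof.} Take $n,q,\lambda,u$ from Proposition \ref{special}. Choose a cocharacter $\eta$ for which the slopes $\langle\alpha,\eta\rangle/\langle\alpha,\lambda\rangle$ of the indivisible roots of $\U_\lambda$ are pairwise distinct. By (P2),
$$u=u_1\cdots u_m,\qquad e\ne u_k\in\U_{(\alpha_k)}(K),$$
with increasing slopes. The torus $(\bigcap_k\ker\alpha_k)^\circ$ centralizes $u$, so it is central. Thus $\alpha_1,\dots,\alpha_m$ span $\Q\Phi$. Put
$$y_k=\iota_w(u_k\cdots u_m)q,$$
so that $y_1\in[nx]$ and $y_{m+1}=q$. It suffices to prove the following for $1\le k\le m$:
\begin{enumerate}
\item[(a)] $[y_{k+1}]\subset[y_k]$;
\item[(b)] if $\alpha_k$ is not in the span of $\alpha_{k+1},\dots,\alpha_m$, then $\V(K_w)[y_{k+1}]\subset[y_k]$ for a root line $\V$ with root $\alpha_k$ or $2\alpha_k$.
\end{enumerate}
Indeed, the roots $\alpha_k$ which occur in (b) form a basis of $\Q\Phi$. Fix $k$ and put $b=u_{k+1}\cdots u_m$.

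(a) Let $\sigma$ be a rational number slightly larger than the slope of $\alpha_k$, and let $\lambda'$ be a cocharacter which is a positive multiple of $\eta-\sigma\lambda$. Then $u_k\in\U_{-\lambda'}$ and $b\in\U_{\lambda'}$. Choose two further places $w',w''$. Displaying only the components at $w,w',w''$, we apply Lemma \ref{contract} twice with $\lambda'$:
$$y_k=(u_kbq,\,q,\,q)\ \rightsquigarrow\ (bq,\,bq,\,q)\ \rightsquigarrow\ (bq,\,q,\,q)=y_{k+1}.$$
In the first step $I=\{w\}$, $J=\{w'\}$, and $bq$ plays the role of $q$. In the second, $I=\{w''\}$ and $J=\{w'\}$.

(b) Choose a cocharacter $\mu$ with $\langle\alpha_k,\mu\rangle=d>0$ and $\langle\alpha_j,\mu\rangle=0$ for $j>k$. It commutes with $b$. Write $u_k=\exp(\nu_1+\nu_2)$ with $\nu_i\in\fg_{i\alpha_k}(K)$. Since $[\nu_1,\nu_2]=0$, the formulas
$$\psi(z_1,z_2)=\exp(z_1\nu_1+z_2\nu_2),\qquad\varphi(z)=(bq)^{-1}\psi(z)\,bq$$
define $K$-homomorphisms from the additive group of the plane to $\G$. For $\xi$ in a subgroup of finite index in $\OO^*$, the set $[y_k]$ contains
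$$\mu(\xi)\,y_k\,\big(q^{-1}\mu(\xi)^{-1}q\big)=\iota_w\big(\psi(\xi^d,\xi^{2d})\big)\,y_{k+1}=y_{k+1}\,\varphi\big(\iota_w(\xi^d,\xi^{2d})\big).$$
The closed set $\{z\in K_\cS^2:y_{k+1}\varphi(z)\in[y_k]\}$ is invariant under translation by a subgroup of finite index in $\OO^2$, because $[y_k]\Gamma=[y_k]$. The powers $\xi^d$ form a subgroup of finite index in $\OO^*$, so this set is all of $K_\cS^2$ by Proposition \ref{dense}.

In particular, $\iota_w(\psi(z))y_{k+1}\in[y_k]$ for all $z\in K_w^2$. Let $\V$ be the root line defined by a non-zero $\nu_i$. Then $\V(K_w)y_{k+1}\subset[y_k]$, and (b) follows because $T$ normalizes $\V(K_w)$. \qed

\subsection{Invariant sets with dense rational points}\label{rational}
Call a closed set $Y\subset G$ \emph{rational} if $TY\Gamma=Y$ and $Y\cap\G(K)$ is dense in $Y$. For example, $[q]$ is rational for $q\in\G(K)$, since $\T(K)$ is dense in $T$. We say that a root line $\V$ \emph{preserves} $Y$ if $\V(K_\cS)Y=Y$.

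\begin{lem}\label{commute}
Let $Y$ be rational and let $\V$ be a root line. Then $Y'=\overline{\V(K_v)Y}$ does not depend on $v\in\cS$ and is rational. It is preserved by $\V$ and by every root line which preserves $Y$.
\end{lem}

{\bf Proof.} For $q\in Y\cap\G(K)$, the group $\V(K_v)(\V(K)\cap q\Gamma q^{-1})$ is dense in $\V(K_\cS)$ by strong approximation. Hence $\V(K_\cS)q\subset Y'$. Such $q$ are dense in $Y$, so $Y'=\overline{\V(K_\cS)Y}$. This set is independent of $v$ and preserved by $\V$. It is rational because $T$ normalizes $\V(K_\cS)$ and $\V(K)$ is dense in $\V(K_\cS)$.

Let $\V'$ preserve $Y$ and let $v'\in\cS$. Choose $v\ne v'$. Then $\V'(K_{v'})$ commutes with $\V(K_v)$, so it leaves $Y'=\overline{\V(K_v)Y}$ invariant. \qed

\begin{lem}\label{sl2}
Let a root line $\V$ preserve a rational set $Y$, and let $\varphi:\mathbf{SL}_2\to\G$ be as in {\rm(P4)}. Then $\varphi(\SL_2(K_\cS))Y=Y$.
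\end{lem}

{\bf Proof.} Let $B$ be the upper triangular subgroup of $\SL_2(K_\cS)$, so that $\varphi(B)Y=Y$. Given $q\in Y\cap\G(K)$, choose $\Delta$ of finite index in $\SL_2(\OO)$ with $\varphi(\Delta)q\subset q\Gamma$. Then $\varphi(B\Delta)q\subset Y$. Since such $q$ are dense in $Y$, it suffices to check the classical fact that $B\Delta$ is dense in $\SL_2(K_\cS)$. Equivalently, $\Delta\cdot\infty$ should be dense in $\SL_2(K_\cS)/B=\prod_v\mathbb P^1(K_v)$.

Fix $z\in K$. For all $m$ in a subgroup of finite index in $\OO$, the matrix
$$\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\m&1\end{pmatrix}\begin{pmatrix}1&-z\\0&1\end{pmatrix}$$
belongs to $\Delta$. It sends $\infty$ to $z+1/m$. That subgroup is cocompact in $K_\cS$, so $m$ can tend to infinity at all places of $\cS$ simultaneously. Thus the closure of $\Delta\cdot\infty$ contains $K$, which is dense. \qed

\begin{prop}\label{stab}
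Let $Y$ be rational, and let $\bH$ be the algebraic group generated by $\T$ and all root lines preserving $Y$. Then $\bH$ is a connected reductive $K$-group, and $H_Y=\{h\in H:hY=Y\}$ is an open subgroup of finite index in $H$ containing $T$.
\end{prop}

{\bf Proof.} By \cite[2.2]{B1}, $\bH$ is a connected $K$-group, and some product map $\bM_1\times\dots\times\bM_k\to\bH$ is onto, where each $\bM_i$ is $\T$ or a root line preserving $Y$. In characteristic $0$ its differential is onto on a dense Zariski open set, which contains a $K$-point. By the implicit function theorem over each $K_v$, the subset $M_1\cdots M_k$ of $H_Y$ has an interior point in $H$. So $H_Y$ is open.

For any $\lambda$, each element of $H\cap U_\lambda$ has $T$-conjugates arbitrarily close to $e$. Since $T\subset H_Y$, it follows that
\begin{equation}\label{horo}
H\cap U_\lambda\subset H_Y.
\end{equation}
In particular, every root line contained in $\bH$ preserves $Y$. By Lemma \ref{sl2}, the opposite root line given by (P4) also preserves $Y$, so it lies in $\bH$. Thus, for $\alpha\in\Phi$, every non-zero vector of $\fg_\alpha(K)\cap\Lie\bH$ belongs to a copy of $\mathfrak{sl}_2$ in $\Lie\bH$. Such a vector cannot lie in the nilpotent ideal $\Lie\Ru(\bH)$. This ideal is $\T$-stable and defined over $K$, so $\Ru(\bH)$ centralizes $\T$. But $\mathcal Z_\G(\T)/\T$ is reductive and $K$-anisotropic, and so has no non-trivial unipotent $K$-subgroup. Hence $\bH$ is reductive.

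Now let $\lambda$ be regular. Then $\mathcal Z_\bH(\T)(\bH\cap\U_\lambda)$ is parabolic in $\bH$, so its group of $K_\cS$-points is cocompact in $H$. Also, $T$ is cocompact in $\mathcal Z_\bH(\T)(K_\cS)$, because $\T$ is maximal split over each $K_v$ (see \cite[\S3.1]{PR}). By (\ref{horo}), the discrete space $H/H_Y$ is compact, hence finite. \qed

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{ldo}, $g\in Nx$ for some $x\in\G(K)^\cS$. Put $p=x_w$, and let $\bL$ be the centralizer in $\G$ of the subtorus $p\bA(x)p^{-1}$ of $\T$. It is a connected reductive $K$-group. The tori $p\T^{x_v}p^{-1}$ are maximal $K$-split tori of $\bL$, so they equal $\T^{l_v}$ for some $l_v\in\bL(K)$. Therefore
$$g=n_0\,l\,p,\qquad n_0\in N,\quad l=(l_v)\in\bL(K)^\cS,$$
and $\bA(l)=p\bA(x)p^{-1}$ is central in $\bL$.

We apply the preceding results to $\bL$, to $\Gamma_L=\bL(K)\cap p\Gamma p^{-1}$ and to $l$. Proposition \ref{lines} gives $n\in N\cap L$, $q\in\bL(K)$ and root lines $\V_1,\dots,\V_s$ in $\bL$, whose roots span the same space as all the roots of $\bL$, such that
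$$Y:=\overline{\V_1(K_w)\cdots\V_s(K_w)\,Tq\Gamma_L}\ \subset\ n\,\overline{Tl\Gamma_L}.$$
By Lemma \ref{commute}, applied successively to $\V_s,\dots,\V_1$, the set $Y$ is rational and is preserved by every $\V_i$. The reductive group $\bH\subset\bL$ of Proposition \ref{stab} thus contains $\T$ and all the $\V_i$. So $\bH$ and $\bL$ have the same semisimple $K$-rank, and both have the $K$-rank of $\G$.

Put
$$h=n_0n^{-1}qp,\qquad\bH_1=\bL^{qp},\qquad\bH_2=\bH^{qp},\qquad H_2=(qp)^{-1}H_Y\,qp.$$
Then $h\in\mathcal N_G(T)\G(K)$ and $h^{-1}Th\subset H_2$. Since $H_Yq\subset Y$ and $p^{-1}\Gamma_Lp\subset\Gamma$, we have
$$hH_2=n_0n^{-1}H_Y\,qp\ \subset\ n_0\,\overline{Tl\Gamma_L}\,p\ \subset\ \overline{Tg\Gamma}.$$
On the other hand, $Tg\subset n_0Lp=hH_1$. The orbits $hH_1\pi(e)$ and $hH_2\pi(e)$ are closed by Lemma \ref{closed}, and (\ref{squeeze}) follows. \qed

\subsection{Proof of Theorem \ref{sln}}
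Choose a basis of $K^n$ in which the maximal torus $\T^{qp}\subset\bH_2$ is diagonal. A connected reductive subgroup of $\mathbf{SL}_n$ containing this torus is the block diagonal group of a partition of $\{1,\dots,n\}$. Its semisimple rank is $n$ minus the number of blocks. The partition of $\bH_2$ refines that of $\bH_1$ and has equally many blocks, so $\bH_2=\bH_1$.

The group $H_1$ is generated by $h^{-1}Th$ and by its root subgroups. The latter are divisible, so they lie in every subgroup of finite index. Hence $H_2=H_1$, and $\overline{T\pi(g)}=(hH_1h^{-1})\pi(g)$. \qed

\medskip

\textsf{Remark.} The hypothesis on $K$ served only to ensure that, when $K_w=\C$, no subgroup of finite index in $\OO^*$ is real. This also holds for a CM-field if $\cS$ contains a prime $\mathfrak p\ne\overline{\mathfrak p}$, since a generator of a principal power of $\mathfrak p$ has no real power. Theorems \ref{main} and \ref{sln} therefore remain valid for such $K$ and $\cS$, provided $\#\cS>2$.

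\end{document}
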